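\documentclass{amsart}
\title{The Rank Stable Yang--Mills Spectrum of $\cpbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cnums}{{\mathbf C}}
\newcommand{\cp}{\mathbf{CP}}
\newcommand{\cpbar}{\overline{\mathbf{CP}}^2}
\newcommand{\dbar}{\bar\partial}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\T}{{\mathsf T}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}

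\begin{document}

\begin{abstract}
Let $\B_k$ be the direct limit, over the rank, of the spaces of based
connections of charge $k$ on $\cpbar$. It has the homotopy type of
$BU\times BU$. We compute the min-max value of the Yang--Mills energy on
every Schubert class of $\B_k$. The values are given by an explicit convex
function, which has corners at pairs of Fibonacci numbers and is rational
beyond their limiting direction. We also show that the sublevel sets have
the homotopy type $BU(k)\times BU(k)$ of the instanton moduli space up to the
sharp level $k+3/2$, and we identify them up to $k+2$. At every energy we
identify the open subset on which one of two Dirac operators is surjective.
The proofs use a transform that removes harmonic spinors from an arbitrary
connection and leaves its self-dual curvature unchanged.
\end{abstract}

\maketitle

\section{Introduction}

In 1978 Atiyah and Jones \cite{AJ} began the comparison of the space of all
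connections on a four-manifold with the minima of the Yang--Mills
functional. Over a Riemann surface the whole Morse theory of this functional
is known \cite{AB}. In dimension four, the exact topological results concern
the minima. Taubes \cite{T4} showed that the instantons capture all of the
topology as the charge grows, and a stable range for $S^4$ was found in
\cite{BHMM}. If the charge $k$ is fixed and the rank grows instead, the
moduli space becomes $BU(k)$ on $S^4$ (\cite{Kir}, \cite{Sa}), and Bryan and
Sanders proved that it becomes $BU(k)\times BU(k)$ on $\cpbar$ (\cite{BS1},
\cite{BS2}).

The rest of the topology lies above the minimum. There the Palais--Smale
condition fails \cite{T3} and the critical points are not classified. Sharp
results are known for the first gap: on $S^4$, an $SU(2)$ Yang--Mills
connection whose energy is at most $|k|+2$ instanton units is an instanton
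(\cite{GKS}, \cite{WY}). In this paper we take $X=\cpbar$, with the
Fubini--Study metric, and ask at which energies the missing topology appears
in the rank stable limit.

For a unitary connection $A$ on a bundle $E\to X$ put
$$\Y_\pm(A)=\frac1{8\pi^2}\int_X|F_A^\pm|^2,\qquad \Y=\Y_++\Y_- ,$$
where $|\xi|^2=-\tr\xi^2$. The signs refer to the orientation of $X$.
Holomorphic notation and Chern numbers refer to $\cp^2$. For $i=1,2$ there is
a Dirac operator
$$D_i=\dbar_A+\dbar_A^*:\Omega^{0,\mathrm{even}}(E(-i))\to\Omega^{0,1}(E(-i)).$$
We write $V_i^-$ and $V_i^+$ for its kernel and cokernel, $a_i$ and $b_i$ for
their dimensions, and $k_i=a_i-b_i=\chi(E(-i))$ for its index. With
$\kappa=(k_1+k_2)/2=\ch_2(E)$ we have
$$\Y=\kappa+2\Y_+ .$$
An \emph{instanton} is a connection with $\Y_+=0$.

Fix $k_1,k_2\geq0$. Let $\B$ be the direct limit over $n$ of the spaces of
based $U(n)$ connections with these indices, modulo gauge. Let $\M\subset\B$
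be the space of instantons and let $\B^{<c}=\{\Y<c\}$. If $c_1=0$ then
$k_1=k_2=\kappa$ is the usual charge, and $U(n)$ may be replaced by $SU(n)$
because the trace part of a connection can be scaled away.

The index bundles of $D_1$ and $D_2$ give an equivalence
$\B\simeq BU\times BU$. So $H^*(\B;\mathbf Z)$ has a basis of \emph{Schubert
classes} $\sigma_{\lambda}(D_1)\sigma_{\lambda'}(D_2)$, where $\sigma_\lambda$
is the Schur function of the partition $\lambda$ and $\sigma_{(1^j)}=c_j$.
Let $d_k(\lambda)$ be the largest $b\ge0$ such that the diagram of $\lambda$
contains a rectangle with $k+b$ rows and $b$ columns.

Consider the Fibonacci vectors
$$v_1=(1,0),\quad v_2=(3,1),\quad v_3=(8,3),\quad\dots,\qquad v_{n+1}=3v_n-v_{n-1}.$$
Their slopes increase to $\tau=(3-\sqrt5)/2$. Let $w$ be the symmetric
function on the closed positive quadrant with $w(0,0)=0$ that is given for
$b_1\geq b_2$ by
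\begin{equation}\label{eq:w}
w(b_1,b_2)=b_1+\frac{b_1^2}{2b_1-b_2}\qquad
\text{if $b_2\geq\tau b_1$ or $(b_1,b_2)=v_n$,}
\end{equation}
and is linear on the cone spanned by $v_n$ and $v_{n+1}$ for each $n$. Our
main result is:

\begin{theorem}\label{thm:minmax}
The class $\sigma_\lambda(D_1)\sigma_{\lambda'}(D_2)$ has non-zero restriction to
$\B^{<c}$ if and only if
$$c>\kappa+w\bigl(d_{k_1}(\lambda),d_{k_2}(\lambda')\bigr).$$
\end{theorem}

The first min-max values thus exceed the instanton energy by
$0$, $\frac32$, $2$, $3$, $\frac{10}3$, $4$, $\frac92$, $\frac{24}5$. Their
denominators are unbounded, since $w(n,n-1)=2n-1+\frac1{n+1}$.

Atiyah and Jones used characteristic classes of this kind to produce
connections with many harmonic spinors. Behind theorem \ref{thm:minmax} is
the exact cost of such spinors.

\begin{theorem}\label{thm:bound}
Every unitary connection on $X$, of any rank and topological type, satisfies
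$2\Y_+\geq w(b_1,b_2)$. The constant is optimal for every $(b_1,b_2)$.
\end{theorem}

Let $\F^{<c}$ be the space of pairs of Fredholm operators of indices $k_1$
and $k_2$ whose cokernel dimensions satisfy $\kappa+w(b_1,b_2)<c$. Both $D_i$
are invertible on the trivial line bundle. By Kuiper's theorem and theorem
\ref{thm:bound} they therefore define a map $D:\B^{<c}\to\F^{<c}$.

\begin{theorem}\label{thm:homotopy}
For every $c$, the map $D$ is a weak homotopy equivalence over the open set
where at least one of the two operators is surjective. In particular
$\B^{<c}\simeq\F^{<c}$ for $c\leq\kappa+2$.
\end{theorem}

\begin{cor}\label{cor:BS}
The inclusion of $\M\simeq BU(k_1)\times BU(k_2)$ in $\B^{<c}$ is a weak
homotopy equivalence if and only if $\kappa<c\leq\kappa+3/2$.
\end{cor}

All three theorems come from a transform of connections which is constructed
in section \ref{sec:transform}. It removes the kernel of $D_i$ while keeping
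$F^+$ and both cokernels. This lets us trade a condition on harmonic spinors
for a condition on the topological type. It also lets us cancel instantons
that have been grafted on in the manner of Taubes.

\begin{rem}
The transform combines the 't~Hooft ansatz with the passage from zero modes
to ADHM data in \cite{CG}, but it applies to connections that satisfy no
equation. In this it differs from the Darboux transformations of the
anti-self-duality equations \cite{NGO}. Removing bound states in order to
prove a sharp inequality is an idea from the theory of Schr\"odinger
operators \cite{BL}. The function $w$ enters through Stern's theorem on
minimizers \cite{St} and the work of Dr\'ezet and Le Potier \cite{DL}.
\end{rem}

\begin{rem}
We do not determine the homotopy type of the strata on which both cokernels
are non-zero. For the same reason we do not compute the min-max values of
arbitrary linear combinations of Schubert classes. We also give no bound on
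the rank needed to realize a given value. We expect the missing strata to be
as follows.
\end{rem}

\begin{conj}
The part of $\B^{<c}$ with given $a_i$ and $b_i$ is equivalent to
$BU(a_1)\times BU(a_2)\times Z$. Here $Z$ is the homotopy quotient by
$Gl(b_1)\times Gl(b_2)$ of the space of Kronecker modules
$\cnums^{b_2}\otimes\cnums^3\to\cnums^{b_1}$ whose Harder--Narasimhan factors
have dimension vectors $\beta^j$ with $\kappa+\sum_jw(\beta^j)<c$.
\end{conj}

We work with Sobolev connections of high regularity, so that the based
quotient in each rank is a Hilbert manifold. A \emph{family} over a compact
space $Z$ is a Hermitian bundle on $Z\times X$ with a continuously varying
connection along $X$. After adding a flat family, that is, a bundle pulled
back from $Z$, we can frame it over the base point and obtain a map to the
direct limit. Stably, two choices differ by a map $g:Z\to U(n)$, and
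$g\oplus g^{-1}$ is null-homotopic. Up to homotopy we may therefore ignore
framings and flat summands.

\section{The construction of the transform}\label{sec:transform}

We begin on any closed connected oriented four-manifold with scalar curvature
$s>0$, because we will use both orientations of $X$. Let $S^\pm$ be the
locally defined spinor bundles, and let $\Sigma^\pm=S^\pm\otimes L$ be a
spin$^c$ structure with connection. In an orthonormal coframe $\vartheta^\mu$,
Clifford multiplication gives maps $e_\mu:S^+\to S^-$ with adjoints
$\bar e_\mu$. They obey the quaternion identities
$$\bar e_\mu e_\nu+\bar e_\nu e_\mu=2\delta_{\mu\nu},\qquad
e_\mu\bar e_\nu e_\mu=-2e_\nu,\qquad \bar e_\mu Me_\mu=2\tr M,$$
and the same with $e$ and $\bar e$ exchanged. Repeated indices are summed, and
in this section $\tr$ is the trace over spinor indices.

The form $\theta=e_\mu\vartheta^\mu$ is parallel,
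$\bar\theta\wedge\theta$ is self-dual and $\theta\wedge\bar\theta$ is
anti-self-dual. If $\alpha$ is a one-form with values in maps out of $S^-$,
then
\begin{equation}\label{eq:plus}
(\alpha\wedge\theta)^+=\tfrac14(\alpha_\mu e_\mu)\,\bar\theta\wedge\theta .
\end{equation}
This holds up to a constant by Schur's lemma, and $\alpha=\bar\theta$ fixes
the constant. The curvature $R$ of $\Sigma^+$ has self-dual part
\begin{equation}\label{eq:R}
R^+=\tfrac{s}{48}\,\bar\theta\wedge\theta+R_0^+,
\end{equation}
where $R_0^+$ consists of the self-dual Weyl curvature and $F_L^+$.

We regard negative and positive harmonic spinors of $A$ as maps
$\psi:\Sigma^-\to E$ and $\chi:\Sigma^+\to E$ with
$$\nabla_\mu\psi\,e_\mu=0,\qquad \nabla_\mu\chi\,\bar e_\mu=0.$$
Let $V$ be a space of negative harmonic spinors, with any inner product, and
let $\psi:\Sigma^-\otimes V\to E$ be the evaluation map. Put
$\rho=\tr\psi^*\psi$ and $\Delta=\nabla_\mu\nabla_\mu$. Define a function $f$
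with values in the Hermitian endomorphisms of $V$ by
\begin{equation}\label{eq:f}
(-\Delta+s/6)f=4\rho .
\end{equation}
By the strong maximum principle $f$ is positive definite everywhere. Put
$$g_\mu=(\nabla_\mu f)f^{-1},\qquad\gamma=-\tfrac12g_\nu\bar e_\nu .$$
The \emph{transform of $A$ along $V$} is the connection $A'$ on
$E'=E\oplus(\Sigma^+\otimes V)$ given by
\begin{equation}\label{eq:transform}
\nabla'_\mu=\begin{pmatrix}\nabla_\mu&\psi f^{-1}e_\mu\\
-\bar e_\mu\psi^*&\nabla_\mu+\gamma e_\mu\end{pmatrix}.
\end{equation}
It is unitary for the metric $1\oplus f^{-1}$, because
$f^{-1}\gamma e_\mu+(\gamma e_\mu)^*f^{-1}=\nabla_\mu(f^{-1})$. The
construction is continuous in families and commutes with direct sums.

\begin{lem}\label{lem:curvature}
$F_{A'}^+=F_A^+\oplus(R_0^+\otimes1_V)$.
\end{lem}

\begin{proof}
The upper left block of the curvature is
$F_A-\psi f^{-1}\theta\wedge\bar\theta\,\psi^*$, and its self-dual part is
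$F_A^+$. The upper right block is $\alpha\wedge\theta$ with
$\alpha_\mu=\nabla_\mu(\psi f^{-1})+\psi f^{-1}e_\mu\gamma$. Since
$e_\mu\gamma e_\mu=g_\nu e_\nu$, the Dirac equation gives
$\alpha_\mu e_\mu=0$. By \eqref{eq:plus} this block is anti-self-dual, and so
is its adjoint.

The last block is $R+\beta\wedge\theta$ with
$\beta_\mu=\nabla_\mu\gamma+\gamma e_\mu\gamma-\bar e_\mu\psi^*\psi f^{-1}$.
We have
$$\nabla_\mu\gamma\,e_\mu=-\tfrac12(\Delta f)f^{-1}+\tfrac12g_\nu g_\mu\bar e_\nu e_\mu,
\qquad\gamma e_\mu\gamma e_\mu=-\tfrac12g_\nu g_\mu\bar e_\nu e_\mu,$$
and therefore
\begin{equation}\label{eq:thooft}
(\beta\wedge\theta)^+=-\tfrac18(\Delta f+4\rho)f^{-1}\,\bar\theta\wedge\theta .
\end{equation}
By \eqref{eq:f} this cancels the scalar term in \eqref{eq:R}.
\end{proof}

Now let $\tilde\Sigma^\pm=\Sigma^\pm\otimes K^{-1}$ be a second spin$^c$
structure, where $K$ is a line bundle with $F_K^+=0$. Let $\tilde V^+$ denote
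its space of positive harmonic spinors. Let $H^j_K$ be the cohomology of the
complex $\Omega^0(K)\to\Omega^1(K)\to\Omega^+(K)$.

\begin{lem}\label{lem:cokernel}
Projection from $E'$ to $E$ gives an exact sequence
$$0\to H^2_K\otimes V\to\tilde V^+(A')\to\tilde V^+(A)\to H^1_K\otimes V .$$
\end{lem}

\begin{proof}
A positive spinor for $E'$ is a pair $(\chi,\xi)$, with $\xi$ a section of
$\End S^+\otimes K\otimes V$. Write $\tr\xi=f\zeta$ and
$j=\bar e_\mu\psi^*\chi\bar e_\mu$. The Dirac equation for $A'$ reads
$$\nabla_\mu\chi\,\bar e_\mu=-2\psi\zeta,\qquad
\nabla_\mu\xi\,\bar e_\mu-(\nabla_\mu f)\zeta\,\bar e_\mu=j .$$
Take the divergence of the second equation, that is, apply
$\tr(\nabla_\nu(\,\cdot\,)e_\nu)$. The trace-free part of $\xi$ is a self-dual
form, and it drops out because $F_K^+=0$. The left side becomes
$$\Delta(f\zeta)-2\nabla_\mu\bigl((\nabla_\mu f)\zeta\bigr)
=f(\Delta-s/6)\zeta+4\rho\zeta .$$
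On the right, $\tr(je_\nu)=-2\tr(\psi^*\chi\bar e_\nu)$. Its divergence is
$4\rho\zeta$, by the first equation and the harmonicity of $\psi$. So
$(\Delta-s/6)\zeta=0$, and hence $\zeta=0$.

Thus $\chi$ is harmonic for $A$, $\xi$ is a self-dual form, and the second
equation says that $d_K^*\xi$ is a fixed multiple of the one-form $j$.
Conversely, if $\chi$ is harmonic then the same computation shows that $j$ is
coclosed. The equation for $\xi$ can be solved exactly when the harmonic part
of $j$ vanishes, and $\xi$ is then unique up to $H_K^2\otimes V$.
\end{proof}

We return to $X=\cpbar$, whose self-dual Weyl curvature vanishes. The
bundles $\O(j)$ are instantons. The operators $D_1$ and $D_2$ correspond to
$$\Sigma_1^-=\O(1)\oplus\O(-2),\quad\Sigma_1^+=\Omega^1(1),\qquad
\Sigma_2^\pm=\Sigma_1^\pm(1),$$
and passing from $E$ to $E^*$ interchanges them.

\begin{lem}\label{lem:numbers}
Let $\dim V=N$.
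\begin{enumerate}
\item The transform along $V\subset V_i^-$ lowers $a_i$ by $N$. It does not
change $\Y_+$, $b_1$, $b_2$ or $a_{3-i}$.
\item The transform along $V\subset V_1^+$, formed with the opposite
orientation, lowers $\Y_+$ by $3N/4$. It lowers $b_1$ by $N$ and raises $a_1$
by $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $R_0^+=0$, so $\Y_+$ is unchanged. For $K=\O(j)$ the vanishing
theorem of \cite{AHS} gives $H_K^2=0$, and the index theorem gives
$\dim H^0_K-\dim H^1_K=1-j^2$. So $H^1_K=0$ for $|j|\leq1$, and both cokernels
are preserved by lemma \ref{lem:cokernel}. Finally $\Sigma_i^+$ has $k_i=-1$
and $k_{3-i}=0$.

(2) Compare $A'$ with the direct sum connection on the same bundle
$E\oplus(\Sigma_1^-\otimes V)$. The direct sum has the same $\Y_+$ as $A$,
because $\Sigma_1^-$ is an instanton. By lemma \ref{lem:curvature},
$F_{A'}^-$ is obtained from its anti-self-dual curvature by deleting $N$
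copies of the scalar term, which is orthogonal to the other terms. The
curvature operator of a K\"ahler surface has eigenvalues $(s/4,0,0)$ on this
half of $\Lambda^2$. So the scalar term carries one third of the energy of
$S^-=\O(3/2)\oplus\O(-3/2)$, which is $9/4$. Thus $\Y_-$ drops by $3N/4$, and
so does $\Y_+$. For trivial $K$ and this orientation, $H^1_K=0$ and
$H^2_K=\cnums$. Hence $a_1$ rises by $N$. The claim about $b_1$ follows from
$k_1(\Sigma_1^-)=2$.
\end{proof}

We write $\T_i$ for the transform along all of $V_i^-$, and $\bar\T_1$ for the
transform along all of $V_1^+$. They are defined on any family on which the
relevant dimension is constant. If $B$ is an instanton then $b_1=b_2=0$ by
the Weitzenb\"ock formula. So $\T_2\T_1B$ has $\kappa=\Y_+=0$ and is flat.

\section{Proof of theorems \ref{thm:minmax} and \ref{thm:bound}}\label{sec:minmax}

The argument has two parts. We first find the least energy that is
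compatible with given indices when the rank is free. The transform then
converts this into a statement about harmonic spinors, and so about Schubert
classes.

The function $w(1,x)$ is convex on $[0,1]$ with slopes in $(0,1]$. At $x=1$
it has value $2$ and slope $1$. It follows that $w$ is convex, homogeneous
and increasing in each variable. Extend it to $\mathbf R^2$ by replacing
negative arguments by $0$. The extension is subadditive and satisfies
$w(x_1,x_2)\leq2\max(x_1,x_2,0)$.

For a sheaf of rank $r$, degree $d$, slope $\mu=d/r$ and discriminant
$\delta=\mu^2/2-\ch_2/r$, put $\beta=(-k_1,-k_2)$. Riemann--Roch gives
\begin{equation}\label{eq:RR}
\begin{gathered}
\beta_1=r\Bigl(\delta-\frac{\mu(\mu+1)}2\Bigr),\qquad
\beta_2=r\Bigl(\delta-\frac{\mu(\mu-1)}2\Bigr),\\
d=\beta_2-\beta_1,\qquad\chi=r-2\beta_1+\beta_2,\qquad
2r\delta=\beta_1+\beta_2+d^2/r .
\end{gathered}
\end{equation}
If $\chi=0$, then $2r\delta$ is the right side of \eqref{eq:w} evaluated at
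$\beta$. A Hermitian--Einstein connection has $\Y_+=r\delta$.

We use two facts about sheaves on $\cp^2$ (\cite{DL}, \cite{GR}).
\begin{itemize}
\item If $r\geq1$ and $d$ are integers with $-\tau<d/r\leq0$, there is a
semistable sheaf of rank $r$ and degree $d$ with $\chi=0$.
\item Starting from $G_0=\O(-1)$ and $G_1=\Omega^1(1)$, the mutations
$0\to G_{n-1}\to G_n^{\oplus3}\to G_{n+1}\to0$ define slope stable bundles, and
each triple $(G_n,G_{n+1},\O)$ is exceptional.
\end{itemize}
In particular $\chi(G_n)=0$ and $\beta(G_n)=v_n$ for $n\geq1$. The slopes
$\mu_n$ of the $G_n$ are negative and increasing.

\begin{lem}\label{lem:stable}
A slope stable bundle $H$ on $\cp^2$ satisfies $2r\delta\geq w(\beta)$.
\end{lem}

\begin{proof}
We have $\delta\geq0$ by Bogomolov's inequality. If $|\mu|\geq1$, then
$\beta_1,\beta_2\leq r\delta$ and the claim follows. By duality we may now
assume $-1<\mu\leq0$. We may also assume $H\neq\O$. Then $H$, $H(-1)$ and
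$H(-2)$ have no cohomology in degrees $0$ and $2$. So
$\beta_1\geq\beta_2\geq0$ and $r\leq2\beta_1-\beta_2$. By \eqref{eq:RR} this
proves the claim when $\beta_2\geq\tau\beta_1$.

Otherwise $\beta=xv_n+yv_{n+1}$ with $x>0$ and $y\geq0$. The functional
$\chi(\,\cdot\,,G_n)$ vanishes on $\O$ and $G_{n+1}$, so $\chi(H,G_n)=x>0$.
Stability and Serre duality give $\operatorname{Ext}^2(H,G_n)=0$. Hence
$\Hom(H,G_n)\neq0$, and $\mu\leq\mu_n<\mu_{n+1}<0$. Writing $d_n$ for the
degree of $G_n$, we get
$$d^2/r=(xd_n+yd_{n+1})\mu\geq xd_n\mu_n+yd_{n+1}\mu_{n+1}.$$
Adding $\beta_1+\beta_2$ gives $2r\delta\geq xw(v_n)+yw(v_{n+1})=w(\beta)$.
\end{proof}

\begin{lem}\label{lem:inf}
Every unitary connection on $X$ satisfies $2\Y_+\geq w(-k_1,-k_2)$. For
integers $\beta_1,\beta_2\geq0$ and $\epsilon>0$ there is a connection with
$k_i=-\beta_i$ and $2\Y_+<w(\beta)+\epsilon$.
\end{lem}

\begin{proof}
We may assume that $E$ has rank at least $2$. By Sedlacek's theorem
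\cite{Se}, a minimizing sequence on $E$ has a subsequence that converges
weakly, modulo gauge and away from finitely many points, to a smooth
Yang--Mills connection $A$ on a bundle $E_\infty$ with the same rank and
$c_1$. Write $k_i(E_\infty)=k_i(E)-j$. Both $\Y_+$ and $\Y_-$ are lower
semicontinuous, and $\Y_--\Y_+=\kappa$. Therefore
$$\inf_E\Y_+\geq\Y_+(A)+\max(-j,0),\qquad\inf_E\Y\geq\Y(A)+|j| .$$
Grafting $|j|$ small instantons of the appropriate duality turns a connection
on $E_\infty$ into one on $E$, at a cost arbitrarily close to $|j|$. So $A$
minimizes the energy on $E_\infty$. By subadditivity it is enough to prove
the inequality for each irreducible summand of $A$.

Stern's theorem \cite{St} states that for an energy minimizing connection on a
compact homogeneous four-manifold, $F^+$ and $F^-$ take values in mutually
commuting parallel subbundles of the adjoint bundle. As $X$ is simply
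connected, each irreducible summand is thus projectively a tensor product,
with $F^+$ acting on one factor and $F^-$ on the other. The factors lift to
unitary bundles because $H^3(X;\mathbf Z)=0$. The trace of the curvature is
harmonic, so it is a multiple of the K\"ahler form. The summand therefore has
the form $H\otimes B$, where $B$ is an irreducible instanton and $H$ is an
irreducible Hermitian--Einstein bundle, hence stable.

If $B$ is a line bundle, we apply lemma \ref{lem:stable} to $H\otimes B$.
Suppose $B$ has rank $m\geq2$. The trace-free part of its deformation complex
has $H^0=H^2=0$ by \cite{AHS}, so the index $-4m^2\delta(B)-(m^2-1)$ is
non-negative. Thus $\delta(B)\leq-3/16$. Discriminants add under tensor
product. If $r$ is the rank of $H\otimes B$, then \eqref{eq:RR} gives
$$\beta_i(H\otimes B)\leq r\bigl(\delta(H)+\delta(B)+\tfrac18\bigr)
\leq r\delta(H)=\Y_+(H\otimes B).$$
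This proves the inequality.

For the second claim we may assume $\beta_1\geq\beta_2$. If
$\beta=xv_n+yv_{n+1}$ with $x,y\ge0$, then $x$ and $y$ are integers because
$\det(v_n,v_{n+1})=1$. We take the sum of the Hermitian--Einstein connections
\cite{Do} on $G_n^{\oplus x}\oplus G_{n+1}^{\oplus y}$. If
$\beta_2>\tau\beta_1$, there is a semistable sheaf with $r=2\beta_1-\beta_2$,
$d=\beta_2-\beta_1$ and $\chi=0$. The double dual of its slope graded sheaf is
a polystable bundle with the same rank and degree, and with $r\delta$ smaller
by an integer $j\geq0$. Take its Hermitian--Einstein connection, add a
trivial line, and graft on $j$ small self-dual instantons.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:bound}]
By lemma \ref{lem:numbers}, $\T_2\T_1A$ has the same $\Y_+$ as $A$ and has
indices $-b_1(A)$ and $-b_2(A)$. Now apply lemma \ref{lem:inf}. The
connections in the second part of that lemma have $b_i\geq\beta_i$. Equality
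holds for small $\epsilon$, since $w$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:minmax}]
We recall two facts. First, the Fredholm operators with kernel of dimension
$a$ and cokernel of dimension $b$ form a submanifold equivalent to
$BU(a)\times BU(b)$. Its normal bundle is $\Hom(U^-,U^+)$, where $U^-$ and
$U^+$ are the kernel and cokernel bundles \cite{Ko}. The Euler classes of
these normal bundles are not zero divisors. By the Gysin sequence, a class on
a finite open union of strata vanishes if it vanishes on each stratum.

Second, let $x_j$ and $y_j$ be the Chern roots of $U^-$ and $U^+$. Then
$\sigma_\lambda(U^--U^+)$ is a polynomial in the $x_j$ and $-y_j$ with
non-negative coefficients, and it is non-zero exactly when
$\lambda_{a+1}\leq b$ \cite{BR}.

Put $\beta_1=d_{k_1}(\lambda)$ and $\beta_2=d_{k_2}(\lambda')$. By these facts
$\sigma_\lambda(D_1)$ vanishes on the open set $\{b_1<\beta_1\}$, and
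$\sigma_{\lambda'}(D_2)$ vanishes on $\{b_2<\beta_2\}$. If
$c\leq\kappa+w(\beta)$, these two sets cover $\B^{<c}$ by theorem
\ref{thm:bound}. So the cup product is zero on $\B^{<c}$.

If $c>\kappa+w(\beta)$, choose a connection $A$ with indices $-\beta_i$ and
$\kappa+2\Y_+(A)<c$. Let $\ell$ be the hyperplane bundle on a projective space
of large dimension, and consider the family
$$(A\otimes\ell^{-1})\oplus
\bigl(\O(1)^{\oplus(k_1+\beta_1)}\oplus\O(-1)^{\oplus(k_2+\beta_2)}\bigr)\otimes\ell$$
over that space. Since $\O(1)$ and $\O(-1)$ are instantons with indices
$(1,0)$ and $(0,1)$, the family lies in $\B^{<c}$. Its index bundles are
$(k_i+\beta_i)\ell-\beta_i\ell^{-1}$. By the second fact, the Schubert class
pulls back to a positive multiple of a power of $c_1(\ell)$.
\end{proof}

\section{Proof of theorem \ref{thm:homotopy}}\label{sec:homotopy}

We compare $\B^{<c}$ and $\F^{<c}$ one stratum at a time, a stratum being a
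set on which $a_1,a_2,b_1,b_2$ are constant. We first arrange that $D$ is
transverse to the strata. We then contract spheres in a stratum by grafting
on instantons and cancelling them with the transform.

We use the standard connections
$$I_1=\O(1),\qquad I_2=\O(-1),\qquad J=\Omega^1(1).$$
They have $a_1=1$, $a_2=1$ and $b_1=1$ respectively, and in each case the other
three dimensions vanish. Also $\Y_+(J)=3/4$. By lemma \ref{lem:numbers},
$\T_iI_i$ is flat and $Q=\T_1\bar\T_1J$ is an instanton with $D_1$ invertible.

Suppose that $A$ and $B$ are families whose bundles $V_i^-$ are trivialized and
have the same rank. Let $\psi_A$ and $\psi_B$ be the evaluation maps.
Transforming $A\oplus B$ along $(\psi_A\cos t,\psi_B\sin t)$ gives the
\emph{exchange homotopy}
\begin{equation}\label{eq:exchange}
\T_iA\oplus B\simeq A\oplus\T_iB .
\end{equation}
The energy and all four dimensions are constant along it. There is a similar
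homotopy for $\bar\T_1$, along which the energy, $a_1$ and $b_1$ are constant.

Call $A$ \emph{$i$-regular} if the derivative of $D_i$ maps the variations of
$A$ onto $\Hom(V_i^-,V_i^+)$. This is an open condition, it persists when
flat summands are added, and it is vacuous if $b_i=0$.

\begin{lem}\label{lem:regular}
\begin{enumerate}
\item After adding flat summands, any compact family can be made $i$-regular
by an arbitrarily small homotopy.
\item A family over a disc in one stratum has a homotopy $A^\varepsilon$ within
the stratum, of constant energy, which is $i$-regular for all
$\varepsilon>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In this part we treat both chiralities together. Let $G$ be the inverse
of the self-adjoint Dirac operator $D_i\oplus D_i^*$ on the trivial line. A
real linear functional on $\Hom(V_i^-,V_i^+)$ is the trace pairing with an
odd self-adjoint operator $\K$ on $V_i^-\oplus V_i^+$. We claim that if
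$\K\neq0$, there are $p,q\in\Omega^1(E)$ with
\begin{equation}\label{eq:pq}
\operatorname{Tr}(\K\,q\,G\,p^*)\neq0,
\end{equation}
where the forms act by Clifford multiplication.

Suppose not. Identify $S^\pm$ with their duals and complex one-forms with
$S^+\otimes S^-$. For $x\neq y$, let $M$ and $N$ be the components in
$S_y^-\otimes S_x^+$ of the integral kernels $\K(y,x)$ and $G(x,y)$. Let $M'$
and $N'$ be their components in $S_y^+\otimes S_x^-$. Taking $q$ and $p$
concentrated at $x$ and $y$, we find $M\otimes N'=\pm N\otimes M'$.

Fix $x$. For $y$ near $x$ the matrices $N$ and $N'$ are invertible. So
$M=N\otimes\varphi$, where $\varphi$ is a section of $\Hom(E_x,E)$ twisted by a
line bundle. Both $M$ and $N$ solve Dirac equations in $y$. The Leibniz rule
gives $\bar e_\mu N\otimes\nabla_\mu\varphi=0$, so $\varphi$ is parallel. But
$M$ is bounded near $x$ and $N$ is not. Hence $\varphi=0$, and $M=0$ by unique
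continuation. As $x$ is arbitrary, $\K=0$. This proves the claim.

For a compact family $A_t$, the pairs $(t,\K)$ with $|\K|=1$ form a compact
set. We can therefore choose $p_1,\dots,p_m$, continuous in $t$, so that for
each pair \eqref{eq:pq} holds with some $p=p_l$ and some $q$. Regard
$p=(p_l)$ as a one-form with values in $\Hom(\cnums^m,E)$, and put
$$A_t^\varepsilon=(A_t\oplus0)+\varepsilon(p-p^*)\quad\text{on }E\oplus\cnums^m.$$
If $\phi$ is the $E$ component of a harmonic spinor of $A_t^\varepsilon$, the
other components are $\varepsilon Gp_l^*\phi$. Suppose that regularity fails
along a sequence with $\varepsilon\to0$, and choose unit operators $\K$
annihilating all variations. Test them on the variations $q-q^*$ between $E$
and the $l$-th line, divide by $\varepsilon$, and pass to a limit. The real
part of \eqref{eq:pq} then vanishes for all $p_l$ and all $q$. Replacing $q$
by $\sqrt{-1}\,q$ gives a contradiction.

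(2) In the notation of \eqref{eq:transform}, let $u$ be any negative harmonic
spinor of $A$. Define $\alpha:X\to V$ by
$(-\Delta+s/6)(f\alpha)=4\tr\psi^*u$. Then
$$u'=\bigl(u-\psi\alpha,\ -\tfrac12f\,\nabla_\nu\alpha\,\bar e_\nu\bigr)$$
is harmonic for $A'$. Indeed, the first component of $\nabla'_\mu u'e_\mu$
vanishes because $e_\mu\bar e_\nu e_\mu=-2e_\nu$, and the second is
$$-2\tr\psi^*u+2\rho\alpha-\tfrac12\bigl(\Delta(f\alpha)-(\Delta f)\alpha\bigr)=0 .$$

Now let $V=V_i^-(A)$, with evaluation map $\psi_A$. Let $\psi_0$ be the harmonic
spinor of $I_i$, which is nowhere zero. Define $A^\varepsilon$ to be the
transform of $A\oplus(I_i\otimes V)$ along $(\varepsilon\psi_A,\psi_0)$. It
stays in the stratum, it has constant energy, and $A^0$ is $A$ plus a flat
summand.

Apply the formula to $u=(\psi_A,0)$. For $\varepsilon>0$ the resulting matrix
$f\alpha$ is positive definite, so $\alpha$ is invertible everywhere. We get
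all the negative harmonic spinors of $A^\varepsilon$, and their components in
$I_i\otimes V$ are $-\psi_0\alpha$. By lemma \ref{lem:cokernel} the positive
ones have the form $(\chi,0,\xi)$ with $\chi\in V_i^+(A)$. So for
$q\in\Omega^1(\Hom(I_i\otimes V,E))$, the variation $q-q^*$ pairs the two
spaces by $-\int\langle q_\mu\psi_0\alpha\,e_\mu,\chi\rangle$. Here
$q_\mu\psi_0\alpha\,e_\mu$ is an arbitrary map $\Sigma_i^+\otimes V\to E$. Hence
$A^\varepsilon$ is $i$-regular.
\end{proof}

The strata with $b_i>0$ have real codimension at least $2(k_i+1)$. So part (1)
has the following consequence, which we call \emph{general position}. If a
disc of dimension less than $2(k_i+1)$ has $b_i=0$ on its boundary, then a
small homotopy makes $b_i=0$ on the whole disc.

The next lemma is a version of Taubes' grafting (\cite{T2}, \cite{T4}). We
include a proof because we need to control the energy.

\begin{lem}\label{lem:graft}
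Let $A_t$ be a family over a disc, with $\Y_+<y$ on the boundary sphere. There
is an instanton $B$ such that the sphere $A_t\oplus B$ is null-homotopic in
$\{\Y_+<y\}$.
\end{lem}

\begin{proof}
We may assume that the $A_t$ are smooth connections on a fixed bundle of rank
$n\geq2$. Choose $y'<y$ larger than $\Y_+$ on the boundary. Choose a
continuous function $\omega$ from the disc to $[0,1]$ that vanishes on the
boundary and equals $1$ wherever $\Y_+\geq y'$. Since $b^+(X)=0$, adding a
scalar one-form multiplies $\tr F^+$ by $1-\omega$. So we may assume that
$F^+$ is trace-free where $\omega=1$.

We first describe one graft. Fix a point $x$, normal coordinates $z$ and a
radial gauge at $x$, and an isometric embedding $\iota:\cnums^2\to E_x$. Let
$\eta$ be a radial cutoff function supported in the unit ball and equal to $1$
near $0$. For $h$ small and $m>0$ bounded, put
$$f=1+mh^4\,\eta(z/h)\,|z|^{-2},\qquad
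\Gamma=-\tfrac12f^{-1}\partial_\nu f\,\bar e_\nu\theta,$$
using the Euclidean metric. On the ball $|z|<h$ replace $A$ by
$(1-\eta(z/h^2))A+\iota\Gamma\iota^*$. Near $x$ this is the standard instanton
of scale $\sqrt m\,h^2$ in singular gauge, plus a trivial summand. So it
extends smoothly over $x$ on a new bundle.

Put $P=\iota(\bar\theta\wedge\theta)\iota^*$. Let $\nu$ be the smooth function
that equals $\frac18\Delta(\eta|z|^{-2})$ away from $0$; it has positive
integral. By \eqref{eq:thooft} with $\rho=0$, the self-dual curvature on the
ball is
$$F_A^+(x)-m\,\nu(z/h)P$$
up to an error of $L^2$ norm $O(h^3)$. To see this, note that the cross terms
with $A$ and the terms due to the metric are
$O(mh^4/(mh^4+|z|^2))$. Cutting off $A$ contributes $O(1)$ on a ball of radius
$h^2$. The remaining errors are $O(h)$. Thus $\Y_+$ changes by
$$h^4\bigl(-C_1m\langle F_A^+(x),P\rangle+C_2m^2\bigr)+O(h^5),$$
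with fixed constants $C_1,C_2>0$. We take
$$m=h+\frac{C_1}{2C_2}\,\omega(t)\max\bigl(\langle F_{A_t}^+(x),P\rangle,0\bigr).$$

As $\iota$ varies, the elements $P$ span $\Lambda^+\otimes\mathfrak{su}(n)$ and
have average zero. So there are $P_1,\dots,P_l$ and $C_3>0$ with
$$\sum_j\max(\langle\phi,P_j\rangle,0)^2\geq C_3|\phi|^2$$
for every trace-free $\phi$. Take a maximal collection of disjoint balls of
radius $2lh$ in $X$. In each of them make $l$ disjoint grafts, one for each
$P_j$. There are $O(h^{-4})$ grafts in all. The new family satisfies
$\Y_+(A'_t)\leq\Y_+(A_t)+O(h)$ for all $t$. Where $\omega=1$ it satisfies
$$\Y_+(A_t')\leq(1-C_4)\Y_+(A_t)+O(h),$$
with $C_4>0$ depending only on $n$.

On the boundary sphere $m=h$, so each graft costs $O(h^5)$ whatever $\iota$
is. Add a trivial summand $\cnums^2$ for each graft and rotate $\iota$ into it.
Then undo the cutoff of $A_t$ linearly. The energy changes by $O(h)$ during
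this homotopy. At the end we have the sum of $A_t$ and of fixed connections,
each a small instanton grafted onto the trivial connection. By Taubes'
existence theorem \cite{T1}, each of these is joined to an exact instanton by
a linear path on which $\Y_+=o(1)$ as $h\to0$. We follow these paths one at a
time. Thus $A'_t\simeq A_t\oplus B'$ on the boundary for an instanton $B'$, and
$\Y_+$ rises by $o(1)$ along the homotopy.

The rank of $A'_t$ is still $n$, so we can repeat the procedure with the same
$C_4$ and a smaller $h$. After finitely many steps $\Y_+<y$ on the whole disc.
\end{proof}

\begin{lem}\label{lem:stratum}
Let $b_1b_2=0$ and $y>\frac34(b_1+b_2)$. Let $S$ be the part of the stratum
$(a_1,a_2,b_1,b_2)$ on which $\Y_+<y$. The kernel and cokernel bundles give a
weak homotopy equivalence
$$S\to BU(a_1)\times BU(a_2)\times BU(b_1)\times BU(b_2).$$
\end{lem}

\begin{proof}
By duality we may assume $b_2=0$, and we write $b=b_1$. Given bundles
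$U_1,U_2,U$ of ranks $a_1,a_2,b$ over a compact space, the family
$$(I_1\otimes U_1)\oplus(I_2\otimes U_2)\oplus(J\otimes U)$$
lies in $S$ and has these as its kernel and cokernel bundles. It is therefore
enough to contract any sphere $A_t$ in $S$, of dimension $\geq0$, on which the
bundles are trivial. By \eqref{eq:exchange}, with $B=I_1^{\oplus a_1}$ and then
$B=I_2^{\oplus a_2}$,
\begin{equation}\label{eq:split}
A_t\simeq\T_2\T_1A_t\oplus I_1^{\oplus a_1}\oplus I_2^{\oplus a_2}
\end{equation}
within $S$. So we may assume $a_1=a_2=0$.

For the moment we ignore $D_2$. Take the exchange homotopy for $\bar\T_1$
between $A_t$ and $J^{\oplus b}$, and apply $\T_1$ to it. This gives
\begin{equation}\label{eq:C}
A_t\oplus Q^{\oplus b}\simeq C_t\oplus J^{\oplus b},\qquad C_t=\T_1\bar\T_1A_t,
\end{equation}
within the open set $\{a_1=0,\ \Y_+<y\}$. The connections $C_t$ have $D_1$
invertible and $\Y_+<y-\frac34b$. By \eqref{eq:C} their index bundles are
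stably trivial.

For compact $Z$, the group $K(Z\times X)$ is free over $K(Z)$ on $\O$, $\O(1)$
and $\O(-1)$. The two index bundles are the coefficients of $\O(1)$ and
$\O(-1)$. Hence the bundle underlying $C_t$ is constant up to flat summands,
and $C_t$ extends over the disc. By lemma \ref{lem:graft} there is an
instanton $B$ such that $C_t\oplus B$ bounds a disc in
$\{\Y_+<y-\frac34b\}$. Add many copies of $I_1$ to $B$. By general position we
may then assume that $b_1=0$ on the disc, and we can apply $\T_1$ to it. So
$C_t\oplus\T_1B$ is null-homotopic through connections with $D_1$ invertible
and $\Y_+<y-\frac34b$.

Together with \eqref{eq:C}, this shows that $A_t\oplus B'$ bounds a disc in the
open set $\{a_1=0,\ \Y_+<y\}$. Here $B'=Q^{\oplus b}\oplus\T_1B$ is an instanton
with $D_1$ invertible. Add many copies of $I_2$ to $B'$, and use general
position to make $b_2=0$ on the disc. Now apply $\T_2$. By lemma
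\ref{lem:numbers} the resulting disc lies in $S$. Its boundary is
$A_t\oplus\T_2B'$, and $\T_2B'$ is flat.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:homotopy}]
Let $U\subset\F^{<c}$ be the open set where $b_1b_2=0$. Since
$w(b,0)=\frac32b$, its strata are exactly those to which lemma
\ref{lem:stratum} applies with $y=(c-\kappa)/2$. There are finitely many. By
lemma \ref{lem:regular}, restricting to connections that are $1$-regular and
$2$-regular changes the weak homotopy type neither of $D^{-1}(U)$ nor of any
of its strata. After this restriction $D$ is transverse to the strata of $U$,
because at each point one of the two cokernels is zero. By lemma
\ref{lem:stratum} it is a weak equivalence over each stratum.

Add the strata in order of increasing $b_1+b_2$. Each new stratum is closed in
the union formed so far. That union is the homotopy pushout of the previous
union and the new stratum along the normal sphere bundle. By transversality
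the same holds for the preimages, in each rank and hence in the limit, and
their sphere bundle is pulled back by $D$. By induction $D$ is a weak
equivalence over $U$. Finally $w(1,1)=2$, so $U=\F^{<c}$ when
$c\leq\kappa+2$.
\end{proof}

To deduce corollary \ref{cor:BS}, note that \eqref{eq:split} takes place within
$\M$ when the $A_t$ are instantons, and that $\T_2\T_1A_t$ is then flat. So the
kernel bundles give $\M\simeq BU(k_1)\times BU(k_2)$. This recovers the theorem
of Bryan and Sanders without monads. For $\kappa<c\leq\kappa+\frac32$ the space
$\B^{<c}$ is a single stratum, and the same bundles give the equivalence of
lemma \ref{lem:stratum}. For larger $c$, theorem \ref{thm:minmax} shows that
$c_{k_1+1}(D_1)$ is non-zero on $\B^{<c}$, while it vanishes on $\M$.

\begin{thebibliography}{BHMM}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
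523--615.

\bibitem[AHS]{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer,
\emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc.
London Ser. A \textbf{362} (1978), 425--461.

\bibitem[AJ]{AJ} M. F. Atiyah and J. D. S. Jones, \emph{Topological aspects of
Yang--Mills theory}, Comm. Math. Phys. \textbf{61} (1978), 97--118.

\bibitem[BL]{BL} R. Benguria and M. Loss, \emph{A simple proof of a theorem of
Laptev and Weidl}, Math. Res. Lett. \textbf{7} (2000), 195--203.

\bibitem[BR]{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with
applications to combinatorics and to representations of Lie superalgebras},
Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[BHMM]{BHMM} C. P. Boyer, J. C. Hurtubise, B. M. Mann and R. J. Milgram,
\emph{The topology of instanton moduli spaces. I: The Atiyah--Jones
conjecture}, Ann. of Math. \textbf{137} (1993), 561--609.

\bibitem[BS1]{BS1} J. Bryan and M. Sanders, \emph{The rank stable topology of
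instantons on $\cpbar$}, arXiv:alg-geom/9610008.

\bibitem[BS2]{BS2} J. Bryan and M. Sanders, \emph{Instantons on $S^4$ and
$\cpbar$, rank stabilization, and Bott periodicity}, arXiv:alg-geom/9612008.

\bibitem[CG]{CG} E. Corrigan and P. Goddard, \emph{Construction of instanton and
monopole solutions and reciprocity}, Ann. Physics \textbf{154} (1984),
253--279.

\bibitem[Do]{Do} S. K. Donaldson, \emph{Anti self-dual Yang--Mills connections
over complex algebraic surfaces and stable vector bundles}, Proc. London Math.
Soc. \textbf{50} (1985), 1--26.

\bibitem[DL]{DL} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et
fibr\'es exceptionnels sur $\mathbf P_2$}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{18} (1985), 193--243.

\bibitem[GR]{GR} A. L. Gorodentsev and A. N. Rudakov, \emph{Exceptional vector
bundles on projective spaces}, Duke Math. J. \textbf{54} (1987), 115--130.

\bibitem[GKS]{GKS} M. Gursky, C. L. Kelleher and J. Streets, \emph{A conformally
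invariant gap theorem in Yang--Mills theory}, Comm. Math. Phys. \textbf{361}
(2018), 1155--1167.

\bibitem[Kir]{Kir} F. Kirwan, \emph{Geometric invariant theory and the
Atiyah--Jones conjecture}, The Sophus Lie Memorial Conference (Oslo, 1992),
Scandinavian University Press, 1994, 161--186.

\bibitem[Ko]{Ko} U. Koschorke, \emph{Infinite dimensional $K$-theory and
characteristic classes of Fredholm bundle maps}, Proc. Sympos. Pure Math.
\textbf{15} (1970), 95--133.

\bibitem[NGO]{NGO} J. J. C. Nimmo, C. R. Gilson and Y. Ohta, \emph{Applications
of Darboux transformations to the self-dual Yang--Mills equations}, Theoret.
and Math. Phys. \textbf{122} (2000), 239--246.

\bibitem[Sa]{Sa} M. Sanders, \emph{Classifying spaces and Dirac operators
coupled to instantons}, Trans. Amer. Math. Soc. \textbf{347} (1995),
4037--4072.

\bibitem[Se]{Se} S. Sedlacek, \emph{A direct method for minimizing the
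Yang--Mills functional over $4$-manifolds}, Comm. Math. Phys. \textbf{86}
(1982), 515--527.

\bibitem[St]{St} M. Stern, \emph{Geometry of minimal energy Yang--Mills
connections}, J. Differential Geom. \textbf{86} (2010), 163--188.

\bibitem[T1]{T1} C. H. Taubes, \emph{Self-dual Yang--Mills connections on
non-self-dual $4$-manifolds}, J. Differential Geom. \textbf{17} (1982),
139--170.

\bibitem[T2]{T2} C. H. Taubes, \emph{Path-connected Yang--Mills moduli spaces},
J. Differential Geom. \textbf{19} (1984), 337--392.

\bibitem[T3]{T3} C. H. Taubes, \emph{A framework for Morse theory for the
Yang--Mills functional}, Invent. Math. \textbf{94} (1988), 327--402.

\bibitem[T4]{T4} C. H. Taubes, \emph{The stable topology of self-dual moduli
spaces}, J. Differential Geom. \textbf{29} (1989), 163--230.

\bibitem[WY]{WY} A. Waldron and H. Yin, \emph{The Yang--Mills equation near
instanton-anti-instanton configurations}, arXiv:2604.15200.

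\end{thebibliography}

\end{document}
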